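\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{mainThm}{Theorem}
\theoremstyle{remark}
\newtheorem{Eg}[subsubsection]{Example}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\gm}{\widehat{\mathbb{G}}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\la}{\mathrm{la}}
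\newcommand{\ua}{\mathrm{ua}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Lie}{Lie}

\title{$p$-adic Pontryagin duality in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any small v-stack, we construct a category of commutative $p$-adic analytic groups that is closed under extensions and under passage to the character group. We prove biduality and a Fourier isomorphism for all of its objects. Over a non-archimedean field, these objects are exactly the locally compact groups satisfying biduality, and we characterize them intrinsically. This gives the analog of the category of locally compact abelian groups asked for by Graham, van Hoften and Howe, and removes both the finite height and the $p$-divisibility hypotheses from their Fourier theory. As an application, we obtain a Fourier theory for families of Banach--Colmez spaces with slopes in $[0,1]$.
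\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorem of Pontryagin and van Kampen identifies a locally compact abelian group with the character group of its character group. Its first case pairs compact groups with discrete ones. The groups $\mathbb{R}$ and $\qp$ are neither compact nor discrete, but they are built from such groups by extensions, and much of the use of Fourier analysis comes from the fact that it applies to them too.

The first case has a counterpart in $p$-adic geometry. Amice \cite{Amice} identified locally analytic distributions on $\zp$ with functions on the open unit disc, and Schneider--Teitelbaum \cite{ST} did the same for the ring of integers of a $p$-adic field and its character variety. Graham--van Hoften--Howe \cite{GHH} extended this to $\zp$-local systems with an analyticity condition over any small v-stack; over a field, see also Kings--Sprang \cite{KS}. The character groups that occur are the $p$-divisible rigid analytic groups of finite height. In \cite[Remark 1.1.7]{GHH}, the authors ask for an analog of the whole category of locally compact abelian groups, and report a suggestion of Rodr\'iguez Camargo to seek one that is closed under extensions and Cartier duality. They also predict a Fourier theory for Banach--Colmez spaces with slopes between $0$ and $1$.

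In this paper, we construct such a category and prove a Fourier isomorphism on it. The two transforms of \cite{GHH} become two instances of one transform, and the Banach--Colmez spaces in question are objects of the category. Over a field our hypotheses are necessary as well as sufficient: we determine all locally compact objects that satisfy biduality.

\subsection{Duality over a field}
Let $Y$ be a small v-stack over $\Spd\qp$. A \emph{datum} over $Y$ is a triple $G=(X,V,\ell)$, where $X$ is an overconvergent v-sheaf of abelian groups, $V$ is a v-vector bundle, and $\ell\colon X\to V$ is a homomorphism. One should think of $X$ as the underlying topological group, of $V$ as the Lie algebra, and of $\ell$ as a logarithm that specifies which functions on $X$ are analytic. Write $\gm$ for the open unit disc around $1$ with its multiplicative group law. The \emph{dual} of $G$ is $G^\vee=(X^\vee,V^*,\ell^\vee)$, where
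\begin{equation}\label{eq:dual}
X^\vee=\{(\chi,\xi)\in\sHom(X,\gm)\times V^* : \log\chi=\langle\xi,\ell\rangle\},\qquad \ell^\vee(\chi,\xi)=\xi .
\end{equation}
This is the formula used in \cite{GHH} when $X$ is a $\zp$-local system that generates $V$.

We call $G$ \emph{compact} if $X\to Y$ is proper and the geometric fibers of $\ker\ell$ are pro-$p$ groups. We call $G$ \emph{smooth} if $\ell$ is \'etale and $X$ is \emph{topologically $p$-torsion}, meaning that $p^nx\to0$ for each geometric point $x$. Smooth data play the role of discrete groups. Finally, a separated sheaf is \emph{locally compact} if each point of its Berkovich space has a neighborhood contained in a proper subsheaf. Precise definitions are in \S\ref{Sec:Sheaves} and \S\ref{Sec:Data}.

\begin{mainThm}\label{Thm:Field}
Let $F/\qp$ be a non-archimedean field with completed algebraic closure $C$, and let $G=(X,V,\ell)$ be a datum over $F$ with $X$ locally compact. The following are equivalent.
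\begin{enumerate}
\item The natural map $G\to G^{\vee\vee}$ is an isomorphism.
\item The group $X$ is topologically $p$-torsion, and $\ker\ell$ is a locally profinite group over $C$.
\item The datum $G_C$ is a finite successive extension of compact and smooth data.
\end{enumerate}
The locally compact data satisfying these conditions form a category that is closed under extensions and under $G\mapsto G^\vee$, and duality is exact on it.
\end{mainThm}

\subsection{Fourier transforms in families}
For general $Y$, let $\cP(Y)$ be the category of data that are v-locally finite successive extensions of compact and smooth data. It is closed under extensions by construction, and over a field it is the category of Theorem \ref{Thm:Field}. Local compactness of $X$ is not preserved by duality in families (Example \ref{Eg:Family}), which is why we take condition (3) as the definition.

We attach two sheaves of $\cO_Y$-algebras to $G\in\cP(Y)$. The sheaf $\cD_{G/Y}$ consists of the compactly supported locally analytic distributions. The sheaf $\cO^\ua_{G/Y}$ consists of the \emph{uniformly analytic} functions, that is, germs of functions on smooth data with Lie algebra $V$ to which $G$ maps. For smooth $G$ this is the sheaf $\cO_{X/Y}$ of all functions on $X$, and for compact $G$ it is the sheaf $\cO^\la_{G/Y}$ of all locally analytic functions. In general a uniformity condition cannot be avoided. Already in the smooth Fourier theory of $\qp$, compactly supported distributions correspond to uniformly locally constant functions.

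\begin{mainThm}\label{Thm:Families}
Let $Y$ be a small v-stack over $\Spd\qp$.
\begin{enumerate}
\item Duality is an exact anti-equivalence of $\cP(Y)$ with itself. It exchanges compact and smooth data, and $G\xrightarrow{\sim}G^{\vee\vee}$ for all $G\in\cP(Y)$.
\item For $G\in\cP(Y)$, evaluating distributions on characters gives an isomorphism of $\cO_Y$-algebras
\[ \FF_G\colon \cD_{G/Y}\xrightarrow{\ \sim\ }\cO^\ua_{G^\vee/Y}. \]
It is functorial in $G$, commutes with base change, and interchanges invariant derivations with multiplication by linear functions of the logarithm.
\end{enumerate}
\end{mainThm}

For separated smooth groups, this takes exactly the form of the main theorem of \cite{GHH}. We write $(-)^*$ for the $\cO_Y$-linear dual.

\begin{mainThm}\label{Thm:Hopf}
Let $H$ be a smooth datum over $Y$ that is separated and is, v-locally on $Y$, a countable union of proper subsheaves. Then $\FF_H$ and $\FF_{H^\vee}$ are mutually dual isomorphisms of solid Hopf $\cO_Y$-algebras
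\[ (\cO_{H/Y})^*\xrightarrow{\ \sim\ }\cO^\la_{H^\vee/Y}\qquad\text{and}\qquad(\cO^\la_{H^\vee/Y})^*\xrightarrow{\ \sim\ }\cO_{H/Y}. \]
\end{mainThm}

When $H$ is $p$-divisible of finite height, this is \cite[Theorem 2]{GHH}. Theorem \ref{Thm:Hopf} also applies to $p$-divisible v-groups that are not of finite height, to generic fibers of arbitrary commutative formal Lie groups, and to non-linear open subgroups of vector groups.

\subsection{Banach--Colmez spaces}
Let $\cE$ be a vector bundle on the relative Fargues--Fontaine curve over $Y$, and let $\BC(\cE)$ be its sheaf of global sections. The structure map $Y\to\Spd\qp$ determines a divisor $\infty$ on the curve. Evaluation along it defines a datum $G(\cE)=(\BC(\cE),\cE|_\infty,\mathrm{ev})$.

\begin{mainThm}\label{Thm:BC}
Suppose that the slopes of $\cE$ at each geometric point lie in $[0,1]$. Then $G(\cE)$ belongs to $\cP(Y)$, and $G(\cE)^\vee$ is canonically isomorphic to $G(\cE^*(1))$. In particular, there is a Fourier isomorphism
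\[ \cD_{G(\cE)/Y}\xrightarrow{\ \sim\ }\cO^\ua_{G(\cE^*(1))/Y}. \]
\end{mainThm}

The slopes are allowed to vary over $Y$. Neither side depends on a presentation of $\BC(\cE)$ as the universal cover of a $p$-divisible group. A precise conjecture for these spaces is announced, but not stated, in \cite[Remark 1.1.7]{GHH}, so we do not claim that our function spaces are the ones intended there.

\begin{Rem}
There are several related dualities. Fargues \cite{Fargues} and Gerth \cite{Gerth} classify $p$-divisible rigid analytic groups by Hodge--Tate triples. Gerth also defines a Cartier duality on a subcategory of them, which is the analog of Serre duality and differs from \eqref{eq:dual}. Cartier dualities at the level of categories of sheaves are proved for tori and for several kinds of vector groups in \cite{RC}, and for discs see also \cite{Qin}. The introduction of \cite{RC} describes work in progress of Scholze--Stefanich on a general higher categorical duality. An $\ell$-adic Fourier transform for Banach--Colmez spaces is constructed in \cite{ALB}. For the Hopf algebraic side of the Amice transform see \cite{Collauto}, and for complex Stein groups see \cite{Akbarov}. We do not consider categories of sheaves here.
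\end{Rem}

\subsection{Sketch of proof}
The proofs in \cite{ST} and \cite{GHH} embed the character group in a power of $\gm$ and appeal to Amice's theorem. No such embedding exists in our setting. Our argument has three steps, and does not use Amice's theorem.

First, we approximate compact and smooth data by affinoid groups $\Gamma=\Spd A$, which we call charts. They are built from a generic point of a compact subgroup of $V$. Generic points of this kind appear in the work of Berkovich \cite[\S5.2]{Berkovich} and, as generic types of stably dominated groups, in that of Hrushovski--Rideau-Kikuchi \cite{HRK}. An induction on $\dim V$ then gives the implication $(2)\Rightarrow(3)$ of Theorem \ref{Thm:Field}.

Second, suppose that $\Gamma$ maps to the interior of another chart $\Gamma'=\Spd A'$. Then $A'\to A$ is trace-class, and its integral kernel is a character of $\Gamma$ with values in the convolution algebra $A'^*$. Functions on $\Gamma^\vee$ can be evaluated at such Banach algebra valued points, and evaluation at this one inverts the Fourier transform. This settles the compact and smooth cases.

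Third, we show that characters extend from subgroups, which allows us to pass to extensions.

\subsection{Leitfaden}
In \S\ref{Sec:Sheaves} we collect facts on overconvergent v-sheaves, and in \S\ref{Sec:Data} we introduce data and their duals. The structure theory is in \S\ref{Sec:Structure}. We prove Theorem \ref{Thm:Field} and Theorem \ref{Thm:Families}-(1) in \S\ref{Sec:Duality}, Theorem \ref{Thm:Families}-(2) and Theorem \ref{Thm:Hopf} in \S\ref{Sec:Fourier}, and Theorem \ref{Thm:BC} in \S\ref{Sec:BC}.

\section{Overconvergent sheaves}\label{Sec:Sheaves}

In \S\ref{Sub:Prelim} we fix conventions and recall the topology of proper v-sheaves. In \S\ref{Sub:Etale} we discuss \'etale maps, and in \S\ref{Sub:LC} locally compact sheaves.

\subsection{Preliminaries}\label{Sub:Prelim}
Banach algebras are commutative, non-archimedean and over $\qp$, and maps between them are continuous. The letters $C$ and $L$ denote complete algebraically closed extensions of $\qp$. We work below a cutoff cardinal as in \cite[\S4]{ECD}, and suppress it from the notation.

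\subsubsection{}
A v-sheaf $X$ on $Y$ is \emph{overconvergent} if $X(A,A^+)=X(A,A^\circ)$ for each affinoid perfectoid $\Spa(A,A^+)$ over $Y$. \emph{All sheaves below are overconvergent.} Over $\Spd(R,R^+)$, such a sheaf is a functor on perfectoid $R$-algebras satisfying descent for finite families that are jointly surjective on Berkovich spectra, and we call it a sheaf over $R$. Indeed, a map $A\to B$ that is surjective on spectra becomes a v-cover if we take for $B^+$ the integral closure of $A^++B^{\circ\circ}$. For the same reason, surjections and quotients are the same in both descriptions.

For a Banach $R$-algebra $B$ we write $\Spd B=\Hom_R(B,-)$. We write $|X|$ for the \emph{Berkovich} space of $X$. This is the set of equivalence classes of geometric points $\Spd C\to X$, with the finest topology for which all maps from Berkovich spectra of perfectoid algebras are continuous. A subset of $|X|$ defines a subsheaf of $X$, which we denote by the same letter. Surjections of sheaves induce quotient maps, and $|X\times_ZX'|\to|X|\times_{|Z|}|X'|$ is surjective.

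We call $X$ \emph{compact} if it is qcqs, and \emph{separated} if its diagonal is closed. A map is \emph{proper} if its pullback to each compact sheaf is compact. These notions are v-local on the base \cite[Proposition 10.11]{ECD}. We will use the following facts.
\begin{enumerate}
\item[(C1)] The sheaf $\Spd B$ is compact, and $|\Spd B|$ is the Berkovich spectrum of $B$. If $X$ is compact, then $|X|$ is compact Hausdorff, and its closed subsets correspond to the compact subsheaves. A map of compact sheaves is surjective if it is so on Berkovich spaces, and is an isomorphism if it is bijective on geometric points. See \cite[\S\S12--13, \S15]{ECD}.
\item[(C2)] A cofiltered limit of compact sheaves $T_i$ is compact, with Berkovich space $\varprojlim|T_i|$ \cite[Lemma 12.17]{ECD}. So if a map $T_0\to X$ sends $\varprojlim T_i$ into an open subset, then it sends some $T_i$ into that subset.
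\item[(C3)] Finite \'etale $B$-algebras are equivalent to finite \'etale covers of $\Spd B$; in particular, idempotents correspond to clopen subsets. Finite \'etale covers of a cofiltered limit of sheaves $\Spd B_i$ descend to a finite stage. See \cite[Proposition 2.8.16]{KL} and \cite[Lemma 15.6, Proposition 11.23]{ECD}.
\item[(C4)] The tensor product over $C$ of two multiplicative seminorms is multiplicative \cite[Corollaire 3.14]{Poineau}. Hence $L\hot_CL'$ has connected spectrum. It follows that, for any sheaf $X$ over $C$, the closed surjection $|X_L|\to|X|$ has connected fibers.
\end{enumerate}

We say that $R$ is \emph{strictly totally disconnected} if some $\Spa(R,R^+)$ is. Such algebras form a basis of the topology \cite[\S7]{ECD}. For such an $R$, the spectrum is profinite. Each point $y$ has an algebraically closed residue field $C$, the map $R\to C$ is surjective, and $\Spd C$ is the limit of the clopen neighborhoods of $y$. The words \emph{near $y$} refer to these neighborhoods.

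\subsection{\'Etale maps}\label{Sub:Etale}
We use the word \'etale in the Berkovich sense, and we do not require separatedness. The first condition below is modeled on the finitary sheaves of \cite{Motives}.

\begin{Def}
Let $U\to T$ be a map of sheaves over $R$, and for $T'\to T$ write $U(T')$ for the set of lifts to $U$. The map is \emph{\'etale} if:
\begin{enumerate}
\item[(E1)] $U(\varprojlim T_i)=\varinjlim U(T_i)$ for every cofiltered system of compact sheaves $T_i$ over $T$;
\item[(E2)] $U(\Spd C)=U(\Spd L)$ for all $\Spd L\to\Spd C\to T$.
\end{enumerate}
A map of sheaves on $Y$ is \'etale if it is so over each affinoid perfectoid.
\end{Def}

\'Etale maps are stable under base change, composition and finite limits over $T$. Any $T$-map between sheaves that are \'etale over $T$ is \'etale.

\begin{Lem}\label{Lem:Etale}
A map $U\to T$ is \'etale if and only if, for each strictly totally disconnected $T'\to T$, the pullback $U_{T'}$ is covered by open subsheaves that map isomorphically to clopen subsheaves of $T'$.
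\end{Lem}
\begin{proof}
Suppose that $U\to T$ is \'etale. By (E2) and (E1), each point of $U_{T'}$ lies on a section over a clopen subset. This section is an open immersion. Indeed, if two lifts of a compact sheaf agree at a point, then they agree on a compact neighborhood of it by (E1).

Conversely, (E2) is the case $T'=\Spd C$. Filtered colimits commute with equalizers, so by descent it suffices to check (E1) when the $T_i$ lie over a strictly totally disconnected $T'$. Then $U(T_i)$ is the set of continuous lifts of $|T_i|\to|T'|$ along the local homeomorphism $|U_{T'}|\to|T'|$. Such lifts commute with cofiltered limits of compact Hausdorff spaces.
\end{proof}

Thus \'etale maps have open image. Open subsheaves, torsors under discrete groups and partially proper \'etale maps of adic spaces are \'etale. In particular this applies to the $\mu_{p^\infty}$-torsor $\log\colon\gm\to\ga$.

\begin{Lem}\label{Lem:Push}
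Let $\Sigma$ be compact and let $E\to\Sigma\times T$ be a $\mu_{p^\infty}$-torsor. Then the sheaf $T'\mapsto E(\Sigma\times T')$ is \'etale over $T$.
\end{Lem}
\begin{proof}
Property (E1) is inherited from $E$. For (E2), take a section over $\Sigma_L$. Its two pullbacks to $\Sigma_L\times_C\Spd L$ differ by a locally constant function that is trivial on the diagonal. By (C4) this function is trivial, so the section descends to $\Sigma_C$.
\end{proof}

\begin{Lem}\label{Lem:Open}
Let $U\to\mathbb{A}^n\times T$ be \'etale. Then $|U|\to|T|$ has open image, and $U$ surjects onto the corresponding open subsheaf.
\end{Lem}
\begin{proof}
We may assume that $T=\Spd R$ is strictly totally disconnected. It suffices to find a section near each $y$ with $U_y\neq\emptyset$. The image of $U_y$ in $\mathbb{A}^n_C$ is open, so it contains a $C$-point. Lift this point to $a\in R^n$ and apply Lemma \ref{Lem:Etale} to $a^*U\to T$.
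\end{proof}

\subsection{Local compactness}\label{Sub:LC}
In a separated sheaf, the image of a compact sheaf is compact and closed. We call $X$ \emph{locally compact} if it is separated and each point of $|X|$ has a neighborhood contained in a compact subsheaf. Then $|X|$ is locally compact Hausdorff, and closed subsheaves of $X$ are locally compact.

For subsheaves $\Sigma,\Sigma'$ of a group, $\Sigma\pm\Sigma'$ denotes the image of $\Sigma\times\Sigma'$. A point $x\in|X|$ defines a compact subsheaf, and $x-x$ is usually larger than $0$. We write $D(r)$ and $D^\circ(r)$ for the closed and open discs around $0$ in $\ga$, allowing $D(0)=0$ and $D^\circ(\infty)=\ga$.

\begin{Lem}\label{Lem:LC}\hfill
\begin{enumerate}
\item If $X\to X'$ is a proper surjection of separated sheaves, then $X$ is locally compact if and only if $X'$ is.
\item An extension of locally compact groups is locally compact.
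\item Let $X$ be a locally compact group over $C$. If a closed subgroup $X'$ is compact, or discrete, or isomorphic to some $D^\circ(r)$, then $X/X'$ is locally compact.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The map $|X|\to|X'|$ is closed with compact fibers, and both images and preimages of compact subsheaves are compact.

(2) Let $X$ be an extension of $X''$ by $X'$. Its zero section is closed, so it is separated. Given a compact $\Omega\subset X''$, choose a compact cover $T\to\Omega$ that lifts to $X$. The maps $X'\leftarrow T\times X'\to X\times_{X''}\Omega$ are proper surjections, so (1) applies.

(3) The quotient is separated because $X'$ is closed. In the first case (1) applies. In the other two, the projection $X'\times X\to X$ is open, by Lemma \ref{Lem:Open} for the disc. So the addition map $X'\times X\to X$ is open, and hence so is $|X|\to|X/X'|$.
\end{proof}

\begin{Lem}\label{Lem:Finite}
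Let $X$ be a separated abelian group over $C$, let $\Sigma\subset X$ be compact, and let $U\subset X$ be a subgroup whose interior contains $x-x$ for every $x\in|\Sigma|$. Then the image of $\Sigma$ in $X/U$ is a finite set of $C$-points.
\end{Lem}
\begin{proof}
By (C2), each $x$ has a compact neighborhood $\Sigma_x$ in $\Sigma$ with $\Sigma_x-\Sigma_x\subset U$. The map $\Sigma_x\to X/U$ then descends along the cover $\Sigma_x\to\Spd C$. Finitely many $\Sigma_x$ cover $\Sigma$.
\end{proof}

\section{Data and their duals}\label{Sec:Data}

In \S\ref{Sub:Formal} we establish the formal properties of the construction \eqref{eq:dual}, and in \S\ref{Sub:Examples} we give examples.

\subsection{Formal properties}\label{Sub:Formal}
Data, compact data, smooth data and the category $\cP(Y)$ were defined in the introduction. The convergence $p^nx\to0$, for $x\in X(C)$, takes place in $|X_C|$. When $V$ and $\ell$ are clear, we use one letter for a datum and its sheaf.

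A morphism of data consists of a homomorphism of sheaves and a linear map of bundles that are compatible with the logarithms. It is a morphism \emph{over $V$} if the linear map is the identity of $V$. A sequence of data is exact if it is exact on sheaves and on bundles.

Sections of $X^\vee$ are the same as morphisms from $G$ to $\TT=(\gm,\ga,\log)$. So duality commutes with base change, is left exact, and turns filtered colimits over $V$ into limits. We call $G$ \emph{reflexive} if $G\to G^{\vee\vee}$ is an isomorphism. Since $\gm$ is a $\underline{\zp}$-module, so is $X^\vee$. In particular, every dual is topologically $p$-torsion.

\subsubsection{}\label{sss:Section}
Suppose that $\ell$ is \'etale and that $V$ is free over an affinoid base. The closed balls $\mathbb{B}\subset V$ around $0$ have limit $0$. By (E1), for small $\mathbb{B}$ there is therefore a homomorphism $\sigma\colon\mathbb{B}\to X$ with $\ell\sigma=\mathrm{id}$, and its image is a neighborhood of $0$. Thus $p^nx\to0$ if and only if $p^nx=\sigma(p^n\ell(x))$ for large $n$. It follows that smooth data are stable under finite limits over $V$, and under pullback along linear maps $V'\to V$.

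\subsubsection{}
For a compact sheaf $\Sigma$ over $R$ with a map $\ell\colon\Sigma\to V$, let $\Sigma^\sharp$ be the sheaf of pairs $(f,\xi)$, where $\xi\in V^*$ and $f\colon\Sigma\to\gm$ is any map with $\log f=\langle\xi,\ell\rangle$. This is a datum with bundle $V^*$.

\begin{Lem}\label{Lem:DualOfCompact}
The datum $\Sigma^\sharp$ is smooth. The dual of a compact datum is smooth.
\end{Lem}
\begin{proof}
The map $\Sigma^\sharp\to V^*$ is \'etale by Lemma \ref{Lem:Push}. If $X$ is a compact group, then $X^\vee$ is the equalizer of two maps $X^\sharp\rightrightarrows(X\times X)^\sharp$ over $V^*$, so it is \'etale too. Both sheaves are $\underline{\zp}$-modules.
\end{proof}

\begin{Lem}\label{Lem:Continuity}
Let $(G_i)$ be a cofiltered system of data and morphisms over $V$, over a base $R$, with limit $G$. Suppose that the system of sheaves $(X_i)$ is pro-isomorphic to a system of compact sheaves. Then $G^\vee=\varinjlim G_i^\vee$. Moreover, $\mathrm{Map}_V(X,U)=\varinjlim\mathrm{Map}_V(X_i,U)$ for each \'etale $U\to V$, and the same holds for homomorphisms if $U$ is a smooth datum.
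\end{Lem}
\begin{proof}
Apply (E1) to $(X_i)$ to extend maps, and to $(X_i\times X_i)$ to see that homomorphisms extend to homomorphisms. For the first claim, do this after an arbitrary affinoid base change, with $U$ the pullback of $\gm\to\ga$ along a linear form $\xi$.
\end{proof}

\subsection{Examples}\label{Sub:Examples}

\begin{Eg}
Let $\Lambda$ be a $\zp$-local system and let $\gamma\colon\Lambda\otimes\cO_Y\to V$ be any linear map. Then $(\Lambda,V,\gamma)$ is compact. If $\gamma$ is surjective, its dual is the character group $H_\gamma$ of \cite{GHH}.
\end{Eg}

\begin{Eg}
A partially proper, smooth, commutative, topologically $p$-torsion adic group $H$ has an \'etale logarithm $H\to\Lie H$, see \cite[\S4.1.2]{GHH}. It thus defines a smooth datum. So does every $p$-divisible v-group, whose logarithm is an $H[p^\infty]$-torsor by \cite[Lemma 4.2.3]{GHH}.
\end{Eg}

\begin{Eg}\label{Eg:Family}
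Put $r_p=|p|^{1/(p-1)}$. The pairing $\exp(x\xi)$ makes $(D^\circ(r),\ga)$ and $(D(r_p/r),\ga)$ dual to each other.

Now let $Y=\Spd C\times\underline{\mathbb{N}\cup\{\infty\}}$, and let $t_n<1$ tend to $1$. Let $X\subset D^\circ(1)_Y$ be the closed subgroup with fiber $D(t_n)$ at $n$ and fiber $D^\circ(1)$ at $\infty$. It is locally compact, and its fibers satisfy the conditions of Theorem \ref{Thm:Field}. The fibers of $X^\vee$ are $D^\circ(r_p/t_n)$ and $D(r_p)$. For \emph{every} choice of $s_n<r_p/t_n$, it contains the compact family with fibers $D(s_n)$ and $D(r_p)$. A neighborhood of the fiber at $\infty$ must contain almost all fibers of each such family, so it cannot be compact. Hence $X^\vee$ is not locally compact.
\end{Eg}

\section{Structure theory}\label{Sec:Structure}

In \S\ref{Sub:Charts} we introduce charts, a class of affinoid groups that can be spread out from a point. In \S\ref{Sub:Compact} we approximate compact data by charts. In \S\ref{Sub:Admissible} we break locally compact data into compact and smooth pieces, and in \S\ref{Sub:Smooth} we approximate smooth data by charts in families.

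\subsection{Charts}\label{Sub:Charts}
Let $R$ be perfectoid and let $V$ be free. Write $P=R[V]$ for the algebra of polynomial functions, $P_{\le k}$ for the polynomials of degree at most $k$, and $\Delta$ for the comultiplication.

\begin{Def}
Let $k\ge1$, let $e_1,\dots,e_N$ be a basis of the polynomials in $P_{\le k}$ without constant term, and put $e_0=1$. This basis is a \emph{frame} if the following hold.
\begin{enumerate}
\item[(F1)] For $\alpha\geq 1$ we have $\Delta e_\alpha=e_\alpha\otimes1+1\otimes e_\alpha+\sum_{\beta,\gamma\ge1}c^\alpha_{\beta\gamma}e_\beta\otimes e_\gamma$ with $c^\alpha_{\beta\gamma}\in R^{\circ\circ}$.
\item[(F2)] There are finitely many monomials $m_j$ in $T_0,\dots,T_N$, and homogeneous polynomials $g_j\in m_j+R^{\circ\circ}[T]$ with $g_j(e)=0$, such that for each $n$ the number of monomials of degree $n$ divisible by no $m_j$ equals the rank of $P_{\le nk}$.
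\end{enumerate}
We put $W=\{\max_{\alpha\ge1}|e_\alpha|\le1\}$ and $W^\circ=\{\max_{\alpha\ge1}|e_\alpha|<1\}$, both inside $V$.
\end{Def}

By (F1), the compact sets $\{\max_{\alpha\ge1}|e_\alpha|\le s\}$ with $s\le1$ are closed under addition. They are closed under negation because $-a=\lim(p^n-1)a$. So $W$ and $W^\circ$ are subgroups. Condition (F2) asks for a Gr\"obner basis with monomial initial forms, in the sense of the theory over valued fields \cite{CM}.

\begin{Lem}\label{Lem:Frames}\hfill
\begin{enumerate}
\item For a frame, $\cO(W)$ has an orthonormal $R$-basis of monomials in $e_1,\dots,e_N$.
\item If $R=C$, then any basis satisfies \textup{(F2)} after its elements are multiplied by suitable scalars, whose absolute values can be taken arbitrarily close to $1$.
\item If $R$ is strictly totally disconnected, then a frame at $y$ lifts to a frame near $y$.
\end{enumerate}
\end{Lem}
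\begin{proof}
(1) Choose a pseudo-uniformizer $\varpi$ dividing the coefficients of all $g_j-m_j$. Call a monomial standard if no $m_j$ divides it. Let $M_n$ be the $R^\circ$-span of the monomials of degree $n$ in $e_0,\dots,e_N$, so that $M_n[1/p]=P_{\le nk}$. The non-standard monomials lie in $\varpi M_n$. By Nakayama's lemma the standard ones generate $M_n$, and by the count in (F2) they form a basis.

The inclusion $M_n\subset M_{n+1}$ is multiplication by $e_0$. Modulo $\varpi$, it kills some basis elements and sends the others to distinct basis elements. So $R^\circ[e]/\varpi=\varinjlim M_n/\varpi$ is free on a set of monomials. This proves the claim, as $\cO(W)=R^\circ[e]^\wedge[1/p]$.

(2) Let $I\subset C[T]$ be generated by the homogeneous relations among the $e_\alpha$, so that $(C[T]/I)_n=P_{\le nk}$. The reduction $\bar I$ of $I\cap\cO_C[T]$ has the same Hilbert function as $I$. Choose a homogeneous Gr\"obner basis $(\bar g_j)$ of $\bar I$, with leading terms $m_j$. Then the count in (F2) holds. Lift $\bar g_j$ to a homogeneous $g_j\in I\cap\cO_C[T]$ in which $m_j$ has coefficient $1$.

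Choose integer weights $w_\alpha$ for which $m_j$ is the unique monomial of largest weight in $\bar g_j$, for each $j$. By homogeneity we can take $w_0=0$. If we replace $e_\alpha$ by $\lambda^{w_\alpha}e_\alpha$, then the coefficient of a monomial $m$ in the $j$-th relation is multiplied by $\lambda^{w(m_j)-w(m)}$. For $|\lambda|<1$ close enough to $1$, all coefficients except that of $m_j$ then have absolute value less than $1$.

(3) Any lift of the basis is a basis near $y$. The relations $g_j$ lift, because the kernel of the split surjection $R[T]_n\to P_{\le nk}$ commutes with base change. The remaining conditions are finitely many strict inequalities.
\end{proof}

\begin{Def}
A \emph{chart} over $R$ is a compact datum $(\Gamma,V,\ell)$, together with a subgroup $\Gamma^\circ$, that has the following form after $R$ is decomposed into a finite product. There are a frame and finitely many $a_i\in V(R)$ such that the $a_i+W$ are disjoint, $\ell$ is a finite \'etale cover of $\bigsqcup(a_i+W)$, and $\Gamma^\circ$ is the preimage of $\bigsqcup(a_i+W^\circ)$. A morphism to a chart $\Gamma$ is \emph{inner} if it is over $V$ and factors through $\Gamma^\circ$.
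\end{Def}

\subsubsection{}
We write $A$, $A'$, $A_i$ for the rings of functions on charts $\Gamma$, $\Gamma'$, $\Gamma_i$. Rings obtained from a perfectoid ring by forming Tate algebras, rational localizations and finite \'etale extensions coincide with the rings of functions on their v-sheaves \cite[Lemma 3.1.10]{GHH}. Hence $\Gamma=\Spd A$ and $\cO(\Gamma\times\Gamma')=A\hot A'$, and the formation of $A$ commutes with perfectoid base change. So $A$ is a Banach Hopf $R$-algebra, and its continuous dual $A^*$ is a Banach $R$-algebra under convolution.

By Lemma \ref{Lem:Frames}-(1), the module $A$ is a direct summand of a countably orthonormalizable one. In particular, for each Banach $R$-module $M$,
\begin{equation}\label{eq:inj}
A\hot M^*\longrightarrow\Hom_R(M,A)\quad\text{is injective.}
\end{equation}

The map $\Gamma^\circ\to V$ is \'etale, so we have a section $\sigma$ as in \S\ref{sss:Section}. For large $n$, the map $p^n-\sigma\circ p^n\ell$ is defined on $\Gamma$. It takes values in $\ker\ell$, which is killed by a power of $p$. After increasing $n$ we get
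\begin{equation}\label{eq:pn}
p^n=\sigma\circ p^n\ell\quad\text{on }\Gamma .
\end{equation}
Thus $\Gamma$ is topologically $p$-torsion, and $\Gamma^\circ$ is a smooth datum.

\begin{Lem}\label{Lem:Trace}
If $\phi\colon\Gamma\to\Gamma'$ is inner, then $\phi^*\colon A'\to A$ is trace-class, that is, it comes from an element $\tau\in A\hot A'^*$.
\end{Lem}
\begin{proof}
We treat each piece $a_i+W'$ separately, and translate it to $W'$. The corresponding factor of $A'$ is finite projective over $\cO(W')$; let $(b_j,\lambda_j)$ be a dual basis. Expanding $\lambda_j(f)$ in the basis of Lemma \ref{Lem:Frames}-(1) gives $f=\sum_{j,m}\mu_{j,m}(f)\,mb_j$, for a bounded family $\mu_{j,m}\in A'^*$. The $\phi^*e'_\alpha$ are topologically nilpotent, so $\phi^*(mb_j)\to0$. Take $\tau=\sum\phi^*(mb_j)\otimes\mu_{j,m}$.
\end{proof}

\subsection{Compact data}\label{Sub:Compact}
In \S\ref{Sub:Compact} and \S\ref{Sub:Admissible} the base is $C$.

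\begin{Prop}\label{Prop:Subgroups}
Let $Z\subset V$ be a compact subgroup and let $\Omega$ be an open neighborhood of $Z$. There is a chart $Z'\subset\Omega$ with $Z\subset Z'^\circ$.
\end{Prop}
\begin{proof}
By (C2) we may add a small ball to $Z$, and so assume that $Z$ contains a ball.

\emph{Step 1: a generic point.} Points of $|V|$ are multiplicative seminorms on $P$, and we order them pointwise. By (C4), $x*y=(x\otimes y)\circ\Delta$ is again a point. It is the largest point of $x+y$. The operation $*$ is commutative, associative and monotone, and its unit is the origin $0$.

Put $\delta_x=x*(-x)$, so that $\delta_x\ge0$. The finite $*$-products of the $\delta_x$ with $x\in|Z|$ form a directed subset of the compact space $|Z|$. Its supremum $\eta$ is also its limit, so $\eta\in|Z|$. We have $\eta=-\eta$, and therefore $\eta*\eta=\delta_\eta\le\eta$. Also $\eta$ is a norm, since it dominates the Gauss point of a ball.

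Let $Z^0=\{x:x\le\eta\}$. It contains $x-x$ for all $x\in|Z|$. We claim that $Z^0\subset Z$. Let $a\in Z^0(L)$, and let $\eta_L\in|Z_L|$ be the tensor product norm on $L\otimes_CP$. As $\eta*\eta\le\eta$, translation by $a$ and translation by $-a$ are both contractive for $\eta_L$. So they fix $\eta_L$. If $b$ is a geometric point over $\eta_L$, then both $b$ and $a+b$ lie in $Z$, and hence so does $a$.

\emph{Step 2: a basis satisfying \textup{(F1)}.} For $k\ge1$ and $\rho>1$, let $N_{k,\rho}$ be the compact set of points $x$ with $x\le\rho\eta$ on $P_{\le k}$. These sets have intersection $Z^0$, so by (C2) we can fix $k,\rho$ with $Z+N_{k,\rho}\subset\Omega$. Choose $\theta,t\in(0,1)$ with $\theta^{-k^2-1}\le\rho$ and $t^2>\theta$.

We have $\eta(f)\ge|f(0)|$ for all $f$. So we can choose a basis $e_0=1,e_1,\dots,e_N$ of $P_{\le k}$ that is adapted to the degree filtration, has $e_\alpha(0)=0$ for $\alpha\ge1$, and satisfies
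\[ \eta\Big(\sum c_\alpha e_\alpha\Big)\ge t\max|c_\alpha|\,\eta(e_\alpha). \]
Put $d_\alpha=\deg e_\alpha$, and rescale so that $t\theta^{d_\alpha^2}\le\eta(e_\alpha)\le\theta^{d_\alpha^2}$. A coefficient $c^\alpha_{\beta\gamma}$ vanishes unless $d_\beta+d_\gamma\le d_\alpha$. In that case, $\eta*\eta\le\eta$ gives
\[ |c^\alpha_{\beta\gamma}|\le t^{-2}\frac{\eta(e_\alpha)}{\eta(e_\beta)\eta(e_\gamma)}\le t^{-4}\theta^{d_\alpha^2-d_\beta^2-d_\gamma^2}\le t^{-4}\theta^2<1 . \]
So (F1) holds. Clearly $Z^0\subset W^\circ$. Moreover $W\subset N_{k,\rho}$, because on $W$ a polynomial $f=\sum c_\alpha e_\alpha$ is bounded by $\max|c_\alpha|\le t^{-2}\theta^{-k^2}\eta(f)\le\rho\eta(f)$.

\emph{Step 3: the chart.} By Lemma \ref{Lem:Finite}, the image of $Z$ in $V/W^\circ$ is a finite group of $C$-points. The preimage of each is open and non-empty, so it contains a $C$-point $a_i$. Thus $Z+W^\circ=\bigsqcup(a_i+W^\circ)\subset\Omega$.

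Condition (F1) is stable under small rescalings of the $e_\alpha$. So is the condition that $\bigcup(a_i+W^\circ)$ contain $Z$ and all the $a_i-a_j$. Rescale first so that the new $W$ lies in the old $W^\circ$, and then by a smaller amount to obtain (F2) from Lemma \ref{Lem:Frames}-(2). Now $Z'=\bigsqcup(a_i+W)$ is the required chart.
\end{proof}

\begin{Cor}\label{Cor:Compact}
Let $K$ be a compact datum over $C$ with $\ker\ell$ finite. Then $K$ is the intersection of a cofiltered family of charts $\Gamma_i$ under inner inclusions, and $K$ is the preimage of $\ell(K)$ in each $\Gamma_i$. If $K$ is a subgroup of a smooth datum $S$ with the same bundle, then the inclusion extends to an injective morphism $\Gamma_i\to S$ for some $i$.
\end{Cor}
\begin{proof}
Write $Z=\ell(K)$ as the intersection of the charts $Z_i$ given by Proposition \ref{Prop:Subgroups}. By (C3), the finite \'etale cover $K\to Z$ extends to compatible covers $\Gamma_i\to Z_i$ for large $i$. The group operations are lifts along these covers. By (E1) they extend, and they satisfy the group axioms for large $i$. Similarly $K\to S$ extends to a morphism $\Gamma_i\to S$ over $V$. Its kernel lies in $\ker\ell\subset K$, so it is trivial.
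\end{proof}

\subsection{Locally compact data}\label{Sub:Admissible}
Call a datum $(X,V,\ell)$ over $C$ \emph{admissible} if $X$ is locally compact and topologically $p$-torsion, and $\ker\ell$ is a locally profinite group. We fix such a datum.

\begin{Lem}\label{Lem:Nbhd}
Each compact subgroup $K\subset X$ lies in the interior of a compact subgroup.
\end{Lem}
\begin{proof}
After enlarging $K$, we may assume that $K\cap\ker\ell$ is open in $\ker\ell$. Put $Z=\ell(K)$. Then $\ell^{-1}(Z)/K=\ker\ell/(K\cap\ker\ell)$ is discrete, so $K$ has a compact neighborhood $\Omega$ with $\Omega\cap\ell^{-1}(Z)=K$. As $Z'$ runs through the charts of Proposition \ref{Prop:Subgroups}, the compact neighborhoods $U=\Omega\cap\ell^{-1}(Z')$ of $K$ shrink to $K$. By (C2), one of them satisfies $U-U\subset\Omega$. Since $Z'$ is a group, this gives $U-U\subset U$.
\end{proof}

Say that a separated group is \emph{ind-compact} if each compact subsheaf lies in a compact subgroup.

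\begin{Lem}\label{Lem:IndCompact}
An extension $0\to E'\to E\to E''\to0$ of ind-compact groups is ind-compact.
\end{Lem}
\begin{proof}
Let $\Sigma\subset E$ be compact. After enlarging $\Sigma$, we may assume that its image in $E''$ is a subgroup. Choose a compact subgroup $K'\subset E'$ containing $(\Sigma-\Sigma-\Sigma)\cap E'$. Then $\Sigma-\Sigma\subset\Sigma+K'$, so $\Sigma+K'$ is a compact subgroup.
\end{proof}

\subsubsection{}\label{sss:Radius}
The radius $r(x)=\inf_{a\in C}|T-a|_x$ of a point $x\in|\ga|$ is upper semicontinuous in $x$. We have $x-x=D(r(x))$. The inclusion from left to right is the ultrametric inequality. For the other, let $b\in L$ lie over $x$. The Gauss point of $b+D(r(x))$ also lies over $x$, and it is fixed by translation by any element of $D(r(x))(L)$.

\begin{Prop}\label{Prop:IndCompact}
The group $X$ is ind-compact.
\end{Prop}
\begin{proof}
Let $\Sigma\subset X$ be compact and non-empty. It suffices to find a compact subgroup containing $x-x$ for all $x\in|\Sigma|$. Indeed, Lemma \ref{Lem:Nbhd} then gives a compact subgroup $U$ to which Lemma \ref{Lem:Finite} applies. The resulting points of $X/U$ are torsion, because $U$ is a neighborhood of $0$. They generate a finite group, whose preimage is compact and contains $\Sigma$.

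We use induction on $\dim V$. If $V=0$, then $x-x=0$ for all $x$. Otherwise let $\lambda\colon X\to\ga$ be the composite of $\ell$ with a non-zero linear form. By induction $\ker\lambda$ is ind-compact. Let $r$ be the maximum of the radius on $\lambda(\Sigma)$, and put $X_r=\lambda^{-1}(D(r))$. By \S\ref{sss:Radius}, the compact sheaf $(\Sigma-\Sigma)\cap X_r$ contains every $x-x$ and surjects onto $D(r)$. Hence $X_r$ is an extension of $D(r)$ by $\ker\lambda$, and Lemma \ref{Lem:IndCompact} provides the required subgroup.
\end{proof}

\begin{Thm}\label{Thm:Structure}
Every admissible datum is a finite successive extension of compact and smooth data.
\end{Thm}
\begin{proof}
The subdatum $(\ker\ell,0)$ is an extension of a discrete $p$-power torsion group, which is smooth, by a pro-$p$ group, which is compact. The quotient by it is admissible by two applications of Lemma \ref{Lem:LC}-(3). So we may assume that $\ell$ is injective, and we use induction on $\dim V$.

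Choose a line $V'\cong\ga$ in $V$, and put $X'=\ell^{-1}(V')$. Let $r\le\infty$ be the supremum of the radii of the points of $\ell(X')$. If it is attained, then $D(r)\subset X'$ by \S\ref{sss:Radius}. In that case, let $U\subset X'$ be a compact subgroup whose interior in $X'$ contains $D(r)$ (Lemma \ref{Lem:Nbhd}). If it is not attained, then $D^\circ(r)\subset X'$, and we let $U=D^\circ(r)$, which is open in $X'$.

In both cases the interior of $U$ in $X'$ contains $x-x$ for every $x\in|X'|$. By Lemma \ref{Lem:Finite}, the sheaf $X'/U$ is then the constant discrete group of its $C$-points, and this group is $p$-power torsion. So $(X',V')$ is an extension of the smooth datum $(X'/U,0)$ by $(U,V')$, which is compact or smooth. The quotient $(X/X',V/V')$ is admissible by two more applications of Lemma \ref{Lem:LC}-(3), and the induction hypothesis applies to it.
\end{proof}

\subsection{Smooth data in families}\label{Sub:Smooth}

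\begin{Lem}\label{Lem:SmoothAdmissible}
A smooth datum $S$ over $C$ is admissible. Each compact subsheaf of $S$ lies in $\Gamma^\circ$ for some chart $\Gamma\subset S$.
\end{Lem}
\begin{proof}
By Lemma \ref{Lem:Etale}, $\ker\ell$ is discrete. So the zero section is closed and $S$ is separated. By the same lemma, the pullback of $S$ to a strictly totally disconnected cover of a closed ball in $V$ is locally compact. Hence $S$ is locally compact by Lemma \ref{Lem:LC}-(1). The second claim follows from Proposition \ref{Prop:IndCompact} and Corollary \ref{Cor:Compact}.
\end{proof}

\begin{Prop}\label{Prop:Smooth}
Let $S$ be a smooth datum over a strictly totally disconnected $R$. Consider the category of charts with a morphism to $S$ over $V$, whose arrows are the identities and the inner morphisms over $S$. This category is filtered, each of its objects is the source of an inner morphism, and
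\[ S=\varinjlim\Gamma_i=\varinjlim\Gamma_i^\circ . \]
If $S$ is separated, then the charts that inject into $S$ are cofinal.
\end{Prop}
\begin{proof}
Suppose we are given finitely many maps $f_j\colon T_j\to S$ from compact sheaves. Suppose they satisfy finitely many identities $\sum_\nu\pm f_{j_\nu}\circ u_\nu=0$, where the $u_\nu\colon T\to T_{j_\nu}$ are maps of compact sheaves. We will find a chart $\Gamma\to S$ and lifts $T_j\to\Gamma^\circ$ satisfying the same identities. Such identities can express that a map is a homomorphism or that two maps agree, so this implies all assertions but the last.

The problem is local near a point $y$ of the base, since solutions on disjoint clopen subsets can be combined. Lemma \ref{Lem:SmoothAdmissible} gives a chart $\Gamma_y\subset S_y$ such that $\Gamma_y^\circ$ contains the images of the $T_{j,y}$. This solves the problem at $y$.

Lift the frame of $\Gamma_y$ by Lemma \ref{Lem:Frames}-(3), and lift the points $a_i$. The conditions $a_i-a_j\notin W$ and $a_i-a_j-a_l\in W^\circ$ are open, so $\bigsqcup(a_i+W)$ is a chart near $y$. The finite \'etale cover extends near $y$ by (C3), and its group law extends by (E1). We obtain a chart $\Gamma$. Both $S$ and $\Gamma^\circ$ are \'etale over $V$. So by (E1), the morphism $\Gamma_y\to S$, the lifts $T_{j,y}\to\Gamma^\circ$ and the identities between them all extend near $y$.

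If $S$ is separated, then the kernel of $\Gamma\to S$ is closed in the finite \'etale group $\ker(\ell|_\Gamma)$. It is trivial at $y$, hence near $y$.
\end{proof}

\section{Pontryagin duality}\label{Sec:Duality}

In \S\ref{Sub:Banach} we evaluate data on arbitrary Banach algebras, and in \S\ref{Sub:Characters} we use this to compare the dual of a chart with the spectrum of its convolution algebra. We deduce the duality between compact and smooth data in \S\ref{Sub:CompactSmooth}, and treat extensions in \S\ref{Sub:Extensions}. In \S\ref{Sub:Banach} and \S\ref{Sub:Characters}, the base $R$ is strictly totally disconnected.

\subsection{Points with values in Banach algebras}\label{Sub:Banach}
Let $B$ be a Banach $R$-algebra, not necessarily uniform or reduced. For a datum $G$, put
\[ G(B)=\{(x,v)\in X(\Spd B)\times(V\otimes_RB):\ell(x)=v\text{ on }\Spd B\}. \]
If $B$ is perfectoid, this is $X(B)$.

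\begin{Lem}\label{Lem:TPoints}
The map $g\mapsto(g,\log g)$ is a bijection $1+B^{\circ\circ}\to\TT(B)$.
\end{Lem}
\begin{proof}
Let $(x,v)\in\TT(B)$. For large $n$, the series $\exp(p^nv)$ converges in $B$, and its image on $\Spd B$ is $x^{p^n}$. So $x$ is a section over $\Spd B$ of the finite \'etale algebra $B[T]/(T^{p^n}-\exp(p^nv))$. By (C3) it comes from a unique root $g\in B$. The element $g-1$ has spectral radius less than $1$, and $\log g=v$. Any other preimage of $(x,v)$ is a root of the same equation for large $n$, so it equals $g$.
\end{proof}

\begin{Lem}\label{Lem:Calculus}
Let $S=\varinjlim\Gamma_i$ be smooth, presented as in Proposition \ref{Prop:Smooth}. Then $S(B)=\varinjlim\Hom_R(A_i,B)$. Consequently $\cO(S)$ is the ring of maps $S(B)\to B$ that are natural in $B$.
\end{Lem}
\begin{proof}
As $\Spd B$ is qcqs, $S(B)=\varinjlim\Gamma_i(B)=\varinjlim\Gamma_i^\circ(B)$. So it suffices to show, for a chart $\Gamma$, that $\Hom_R(A,B)\to\Gamma(B)$ is injective and that its image contains $\Gamma^\circ(B)$.

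Let $(x,v)\in\Gamma(B)$. After decomposing $B$ by (C3), we may assume that $\ell(x)$ lies in a single $a_i+W$. The map $P\to B$ given by $v$ has at most one extension to $\cO(a_i+W)$. It has one if $x$ lies in $\Gamma^\circ$, because the $e_\alpha(v-a_i)$ are then topologically nilpotent. By (C3), such an extension lifts uniquely to a map $A\to B$ inducing $x$.

The last assertion is Yoneda's lemma, since $\cO(S)=\varprojlim A_i$.
\end{proof}

\subsection{The characters of a chart}\label{Sub:Characters}
Call $g\in A\hot B$ \emph{grouplike} if $\Delta g=g\otimes g$ and $g(0)=1$.

\begin{Lem}\label{Lem:Grouplike}
For a chart $\Gamma$, the group $\Gamma^\vee(B)$ is naturally isomorphic to the group of grouplike elements of $A\hot B$.
\end{Lem}
\begin{proof}
An element $(\chi,\xi)\in\Gamma^\vee(B)$ gives a point $(\chi,\langle\xi,\ell\rangle)\in\TT(A\hot B)$. By Lemma \ref{Lem:TPoints} this is an element $g\in A\hot B$. It is grouplike by the injectivity in that lemma.

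Conversely, let $g$ be grouplike. At a geometric point $x$ of $\Gamma\times\Spd B$ we have $g(x)^{p^n}=g(p^nx)\to1$, so $|g(x)-1|<1$. Thus $g-1$ is topologically nilpotent, and $f=\log g$ satisfies $\Delta f=f\otimes1+1\otimes f$. Then $\sigma^*f$ is an additive power series over the $\mathbb{Q}$-algebra $B$, so it is a linear form $\xi\in V^*\otimes B$. By \eqref{eq:pn}, $p^nf=\langle\xi,p^n\ell\rangle$. Hence $g$ comes from a unique element of $\Gamma^\vee(B)$.
\end{proof}

A grouplike element $g$ defines an algebra map $u(g)\colon A^*\to B$ by $\mu\mapsto(\mu\otimes1)(g)$. The datum $\Gamma^\vee$ is smooth by Lemma \ref{Lem:DualOfCompact}, so Lemma \ref{Lem:Calculus} applies to it. Pullback along $u$ is then the Fourier transform
\[ \FF\colon A^*\to\cO(\Gamma^\vee),\qquad (\FF\mu)(\chi)=\mu(\chi). \]

\begin{Prop}\label{Prop:Sandwich}
Let $\phi\colon\Gamma\to\Gamma'$ be an inner morphism of charts. The element $\tau$ of Lemma \ref{Lem:Trace} is grouplike, so it lies in $\Gamma^\vee(A'^*)$. In each of the sequences
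\begin{gather}
\Gamma'^\vee(B)\xrightarrow{\ u\ }\Hom_R(A'^*,B)\xrightarrow{h\mapsto h(\tau)}\Gamma^\vee(B)\xrightarrow{\ u\ }\Hom_R(A^*,B),\label{eq:points}\\
A^*\xrightarrow{\ \FF\ }\cO(\Gamma^\vee)\xrightarrow{f\mapsto f(\tau)}A'^*\xrightarrow{\ \FF\ }\cO(\Gamma'^\vee),\label{eq:functions}
\end{gather}
the composite of two consecutive maps is the map induced by $\phi$.
\end{Prop}
\begin{proof}
Statement \eqref{eq:inj} also holds for $A\hot A$, so we may compare $\Delta\tau$ and $\tau\otimes\tau$ as maps $A'\to A\hot A$. They are $\Delta\circ\phi^*$ and $(\phi^*\otimes\phi^*)\circ\Delta$, which agree because $\phi$ is a homomorphism. Likewise $\tau(0)$ is evaluation at $0$, the unit of $A'^*$.

Write $\tau=\sum a_n\otimes\mu_n$, so that $\phi^*f=\sum\mu_n(f)a_n$. For grouplike $g\in A'\hot B$ and for $\mu\in A^*$, we have
\[ \sum a_n\otimes(\mu_n\otimes1)(g)=(\phi^*\otimes1)(g)\qquad\text{and}\qquad\sum\mu(a_n)\mu_n=\mu\circ\phi^*. \]
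This proves the claim for \eqref{eq:points}. Passing to natural maps to $B$, and using Lemma \ref{Lem:Calculus}, gives the claim for \eqref{eq:functions}.
\end{proof}

\subsection{Compact and smooth data}\label{Sub:CompactSmooth}

\begin{Thm}\label{Thm:CompactSmooth}
Over any $Y$, compact data and smooth data are reflexive, and duality exchanges them.
\end{Thm}
\begin{proof}
The dual of a compact datum is smooth by Lemma \ref{Lem:DualOfCompact}. The other claims are v-local, so we work over a strictly totally disconnected $R$. Let $S=\varinjlim\Gamma_i$ be smooth.

\emph{The dual of $S$ is compact.} By \eqref{eq:points}, the systems $(\Gamma_i^\vee)$ and $(\Spd A_i^*)$ are pro-isomorphic. So the sheaf $S^\vee=\varprojlim\Gamma_i^\vee$ is compact. Over a geometric point, $\ker\ell^\vee=\varprojlim\Hom(\pi_0(\Gamma_i),\mu_{p^\infty})$ is a pro-$p$ group.

\emph{The datum $S$ is reflexive.} Lemma \ref{Lem:Continuity} gives $S^{\vee\vee}=\varinjlim\Gamma_i^{\vee\vee}$. As $R$ is arbitrary, it suffices to consider $R$-points. Let $\phi\colon\Gamma\to\Gamma'$ be inner. If $x\in\Gamma(R)$ maps to zero in $\Gamma^{\vee\vee}$, then evaluation at $x$ and evaluation at $0$ have the same Fourier transform. By \eqref{eq:functions} they agree on $A'$, so $\phi(x)=0$. This proves injectivity.

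For surjectivity, let $(\psi,v)\in\Gamma^{\vee\vee}(R)$. The function $\psi\in\cO(\Gamma^\vee)$ is grouplike on each chart mapping to $\Gamma^\vee$. So it defines homomorphisms $\Gamma^\vee(B)\to B^\times$. We claim that $\mu=\psi(\tau)\in A'^*$ is a ring map.

Let $B=(A'\hot A')^*$. The two inclusions and the diagonal $\Gamma'\to\Gamma'\times\Gamma'$ induce algebra maps $\iota_1,\iota_2,\delta\colon A'^*\to B$. By \eqref{eq:inj} we have $\delta(\tau)=\iota_1(\tau)\iota_2(\tau)$ in $A\hot B$, since both sides give the map $f\otimes f'\mapsto\phi^*(ff')$. Applying $\psi$ gives $\delta(\mu)=\iota_1(\mu)\iota_2(\mu)$, which says that $\mu(ff')=\mu(f)\mu(f')$. The augmentation $A'^*\to R$ sends $\tau$ to $1$, so $\mu(1)=1$.

Thus $\mu$ is evaluation at some $x\in\Gamma'(R)$. By \eqref{eq:functions}, the pullback of $\psi$ to $\Gamma'^\vee$ is $\chi\mapsto\chi(x)$. Taking logarithms near the identity gives $v=\ell(x)$.

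\emph{A compact datum $K$ is reflexive.} We now know that $K^{\vee\vee}$ is compact, so by (C1) we may assume that $R=C$. We have $K=\varprojlim K/N$, where $N$ runs through the open subgroups of $\ker\ell$. By Lemma \ref{Lem:Continuity}, we may therefore assume that $\ker\ell$ is finite. Then $K=\varprojlim\Gamma_i=\varprojlim\Gamma_i^\circ$ by Corollary \ref{Cor:Compact}. The same lemma gives $K^{\vee\vee}=\varprojlim(\Gamma_i^\circ)^{\vee\vee}$. This is $K$, because the $\Gamma_i^\circ$ are smooth.
\end{proof}

\subsection{Extensions}\label{Sub:Extensions}

\begin{Prop}\label{Prop:Exact}
Let $0\to G'\to G\to G''\to0$ be an exact sequence of data with $G''\in\cP(Y)$. Then $0\to G''^\vee\to G^\vee\to G'^\vee\to0$ is exact.
\end{Prop}
\begin{proof}
We must show that a morphism $G'\to\TT$ extends v-locally to $G$. We may work over a strictly totally disconnected $R$. Extending one step at a time, we may assume that $G''$ is compact or smooth. After a pushout, we may assume that $G'=\TT$ and that the morphism is the identity. Let $Q$ be the sheaf of retractions $G\to\TT$. It is a pseudo-torsor under $G''^\vee$, and we must show that it covers the base.

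\emph{Case 1: $G''$ is compact and $R=C$.} By Lemma \ref{Lem:IndCompact} there is a compact subgroup $K\subset X$ that surjects onto $X''$. Put $K'=K\cap\gm$. The kernel of $\ell$ on $K$ is an extension of a closed subgroup of $\ker\ell''$ by a finite $p$-group. So
\[ 0\to(K',\ga)\to(K,V)\to G''\to0 \]
is an exact sequence of compact data.

The map $K^\vee\to K'^\vee\times_{\ga}V^*$ is \'etale, and its target is an affine space over $K'^\vee$. By Lemma \ref{Lem:Open}, the image $S$ of $K^\vee\to K'^\vee$ is an open subgroup, hence a smooth datum. Dualizing $0\to G''^\vee\to K^\vee\to S\to0$ and using Theorem \ref{Thm:CompactSmooth} gives $S^\vee=\ker(K\to G'')=K'$. So $S\to K'^\vee$ induces an isomorphism on duals, and is therefore an isomorphism.

Hence the inclusion $K'\to\gm$ extends, over some $L$, to a morphism $(K,V)\to\TT$. Since $X=(K\times\gm)/K'$, this gives a retraction over $L$.

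\emph{Case 2: $G''$ is compact.} Let $\mathbb{A}$ be the affine space of linear retractions $\xi\colon V\to\ga$. For such a $\xi$, the kernel of $\langle\xi,\ell\rangle$ is an extension of $X''$ by $\mu_{p^\infty}$. Lifts of $\xi$ to $Q$ correspond to splittings of this extension. By Lemma \ref{Lem:Push} for $X''$ and $X''\times X''$, the map $Q\to\mathbb{A}$ is \'etale. By Case 1 all geometric fibers of $Q$ are non-empty, and Lemma \ref{Lem:Open} concludes.

\emph{Case 3: $G''=\varinjlim\Gamma_i^\circ$ is smooth.} Then $Q=\varprojlim Q_i$, where $Q_i$ is the sheaf of retractions of the pullback of $G$ to $\Gamma_i^\circ$. By Case 2 for $\Gamma_i$, each $Q_i$ covers the base. So $Q_i$ is a torsor under the compact group $(\Gamma_i^\circ)^\vee$, and is itself compact. By (C2) and (C1), the limit covers the base.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Families}-(1)]
Given Theorem \ref{Thm:CompactSmooth} and Proposition \ref{Prop:Exact}, it remains to show that each $G\in\cP(Y)$ is reflexive and that $G^\vee\in\cP(Y)$. We work locally, by induction on the length of a filtration. Let $0\to G'\to G\to G''\to0$ be exact, with the claims known for $G'$ and $G''$. Then $G^\vee$ is an extension of $G'^\vee$ by $G''^\vee$, so it lies in $\cP(Y)$. Dualizing once more and applying the five lemma shows that $G$ is reflexive.
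\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Field}]
By Lemma \ref{Lem:LC}-(1), local compactness can be checked after extending the base field. So $(2)\Rightarrow(3)$ is Theorem \ref{Thm:Structure}, and $(3)\Rightarrow(1)$ follows from Theorem \ref{Thm:Families}-(1).

Assume (1), and work over $C$. Then $X$ is a dual, so it is topologically $p$-torsion. The closed subgroup $N=\ker\ell$ is locally compact and equals $\sHom(X^\vee,\mu_{p^\infty})$. By (C4), $N(C)=N(L)$ for all $L$, so the maps $|N_L|\to|N|$ are homeomorphisms. The geometric points of $X^\vee$ therefore define locally constant functions on $|N|$, and these separate points. Thus $|N|$ is locally profinite, and $N\to\underline{|N|}$ is an isomorphism by (C1). This proves (2).

Finally, each object of $\cP(\Spd F)$ is locally compact, by Lemmas \ref{Lem:SmoothAdmissible} and \ref{Lem:LC}. So the category in the statement is $\cP(\Spd F)$, and the last assertion follows from Theorem \ref{Thm:Families}-(1).
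\end{proof}

\begin{Rem}
A $p$-divisible v-group $H$ is an extension of $(\Lie H,\Lie H,\mathrm{id})$ by $(H[p^\infty],0)$. By exactness, $H^\vee=((T_pH)^*(1),(\Lie H)^*,\gamma)$ for some $\gamma$. The equality $H=H^{\vee\vee}$ then recovers the description of $H$ by a Hodge--Tate triple, which is due to Fargues \cite{Fargues} and Gerth \cite{Gerth}.
\end{Rem}

\section{The Fourier transform}\label{Sec:Fourier}

In \S\ref{Sub:Functions} we define functions and distributions on a datum. In \S\ref{Sub:Iso} we construct the Fourier transform and prove Theorem \ref{Thm:Families}-(2), and in \S\ref{Sub:Hopf} we prove Theorem \ref{Thm:Hopf}. We describe sheaves by their sections on strictly totally disconnected algebras, which we denote by $R$ and $R'$.

\subsection{Functions and distributions}\label{Sub:Functions}
For a compact sheaf $\Sigma$ over $R$ with a map to $V$, put
\[ \cO^\la(\Sigma)=\varinjlim_{\Sigma\to U\to V}\cO(U), \]
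where the colimit is over factorizations with $U\to V$ \'etale. Let $\cO^\la_\Sigma$ be the presheaf $R'\mapsto\cO^\la(\Sigma_{R'})$, and let $\cD(\Sigma)=\Hom_\cO(\cO^\la_\Sigma,\cO)$.

\begin{Def}
For a datum $G$ over $R$, put
\[ \cD(G)=\varinjlim_{\Sigma\to X}\cD(\Sigma)\qquad\text{and}\qquad\cO^\ua(G)=\varinjlim_{G\to S}\cO(S). \]
The first colimit is over maps from compact sheaves. The second is over morphisms over $V$ to smooth data. For a datum over $Y$, we let $\cD_{G/Y}$ and $\cO^\ua_{G/Y}$ be the sheaves associated with $R\mapsto\cD(G_R)$ and $R\mapsto\cO^\ua(G_R)$.
\end{Def}

Pulling back $U$ and $S$ along linear maps makes $\cD$ covariant and $\cO^\ua$ contravariant in $G$. If $G$ is smooth, then $\cO^\ua(G)=\cO(X)$.

\subsubsection{}\label{sss:Duals}
For a chart $\Gamma$, the sheaf $\cO_\Gamma\colon R'\mapsto A\hot R'$ is a direct summand of a countably orthonormalizable Banach sheaf. By \cite[Proposition 3.2.2 and Corollary 3.2.7]{GHH}, its dual $\cO_\Gamma^*$ has sections $(A\hot R')^*$, and $\cO_\Gamma^{**}=\cO_\Gamma$.

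Let $S=\varinjlim\Gamma_i$ be smooth. The $\Gamma_i$ are cofinal among compact sheaves mapping to $S$. For an inner morphism $\Gamma_i\to\Gamma_j$, the restriction $\cO_{\Gamma_j}\to\cO_{\Gamma_i}$ factors through $\cO^\la_{\Gamma_i}$, because $\Gamma_j^\circ$ is \'etale over $V$. So the systems $(\cO^\la_{\Gamma_i})$ and $(\cO_{\Gamma_i})$ are pro-isomorphic, and $\cD(S)=\varinjlim A_i^*$.

\begin{Lem}\label{Lem:CompactFunctions}
Let $K$ be a compact datum, and write $K^\vee=\varinjlim\Gamma_i$. Then $\cO^\ua(K)=\cO^\la(K)$, and the maps $\FF\colon A_i^*\to\cO(\Gamma_i^\vee)$ induce an isomorphism
\[ \varinjlim\cO_{\Gamma_i}^*\xrightarrow{\ \sim\ }\cO^\la_K . \]
\end{Lem}
\begin{proof}
We have $K=\varprojlim\Gamma_i^\vee$ by reflexivity. By \eqref{eq:points} and Lemma \ref{Lem:Continuity}, the smooth data $\Gamma_i^\vee$ are cofinal in the index categories for both $\cO^\la(K)$ and $\cO^\ua(K)$. So both equal $\varinjlim\cO(\Gamma_i^\vee)$, which is $\varinjlim A_i^*$ by \eqref{eq:functions}. The same holds over each $R'$.
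\end{proof}

For compact $K$ over $Y$ we therefore write $\cO^\la_{K/Y}$ for $\cO^\ua_{K/Y}$. Its dual is $\cD_{K/Y}$. For a triple $(\Lambda,V,\gamma)$ as in \cite{GHH}, this is the sheaf of $\gamma$-locally analytic functions defined there. Indeed, $\Lambda$ is the limit of the neighborhoods of its image in the sheaves $\Lambda/p^n\times V$, and these are cofinal by (E1).

\begin{Lem}\label{Lem:Cofinal}
If $G$ is reflexive, then the morphisms $K\to G$ over $V$ from compact data form a filtered category that is cofinal among maps from compact sheaves to $X$. Duality identifies it with the opposite of the category of morphisms $G^\vee\to S$ over $V^*$ to smooth data.
\end{Lem}
\begin{proof}
The second claim follows from Theorem \ref{Thm:CompactSmooth}, and it implies filteredness by \S\ref{sss:Section}. For a compact sheaf $\Sigma\to V$ and any reflexive $G$, we have
\[ \mathrm{Map}_V(\Sigma,G)=\mathrm{Map}_V(\Sigma,G^{\vee\vee})=\Hom_{V^*}(G^\vee,\Sigma^\sharp)=\Hom_V((\Sigma^\sharp)^\vee,G). \]
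The datum $(\Sigma^\sharp)^\vee$ is compact, and the formula also applies with a compact datum in place of $G$. So the forgetful functor from compact data over $G$ to compact sheaves over $X$ has a left adjoint. It is therefore cofinal.
\end{proof}

\subsubsection{}\label{sss:Convolution}
By Proposition \ref{Prop:Smooth}, a morphism over $V$ from a compact datum $K$ to a smooth one factors through an inner morphism to a chart. Hence $\cO^\la_K=\varinjlim\cO_\Gamma$ and $\cD(K)=\varprojlim A^*$, indexed by the inner morphisms $K\to\Gamma$. This gives $\cD(K)$ a convolution product.

On each $A$, an element $v\in V$ acts by an invariant derivation $\partial_v$, and $\xi\in V^*$ acts by multiplication by $\langle\xi,\ell\rangle$. These operators induce operators on $\cO^\ua(G)$, and by transposition on $\cD(K)$. By Lemma \ref{Lem:Cofinal}, the product and the operators pass to $\cD(G)$ for reflexive $G$.

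\subsection{The Fourier isomorphism}\label{Sub:Iso}
Let $K$ be compact and let $z=(\chi,\xi)\in K^\vee(R')$. Then $\chi$ lifts $K_{R'}\to V$ to the \'etale $V$-sheaf $V\times_{\xi,\ga}\gm$. The coordinate on $\gm$ thus defines an element $\kappa_z\in\cO^\la(K_{R'})$. We define
\[ \FF_K\colon\cD(K)\to\cO(K^\vee),\qquad(\FF_K\mu)(z)=\mu(\kappa_z). \]
For reflexive $G$, Lemma \ref{Lem:Cofinal} lets us define
\[ \FF_G\colon\cD(G)=\varinjlim_{K\to G}\cD(K)\longrightarrow\varinjlim_{K\to G}\cO(K^\vee)=\cO^\ua(G^\vee). \]
This is natural in $R$, so it gives a map of sheaves that commutes with base change. It is natural in $G$, because the pullback of $\kappa_z$ along a morphism is the function attached to the pullback of $z$.

\begin{proof}[Proof of Theorem \ref{Thm:Families}-(2)]
It suffices to treat a compact datum $K$ over $R$. Write $K^\vee=\varinjlim\Gamma_i$. The isomorphism of Lemma \ref{Lem:CompactFunctions} sends evaluation at $z$ to $\kappa_z$. So its transpose
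\[ \cD(K)\xrightarrow{\ \sim\ }\varprojlim\cO_{\Gamma_i}^{**}(R)=\varprojlim A_i=\cO(K^\vee) \]
is $\FF_K$, which is therefore bijective.

For the remaining properties, fix $i$ and factor $K\to\Gamma_i^\vee$ through an inner morphism $K\to\Gamma$. The pairing on $\Gamma\times\Gamma_i$ is an element $\kappa\in A\hot A_i$, and the restriction of $\FF_K\mu$ to $\Gamma_i$ is $(\mu\otimes1)(\kappa)$. As $\kappa$ is grouplike in the first variable, $\FF_K$ is multiplicative. As $\log\kappa=\langle\ell^\vee,\ell\rangle$, we have
\[ (\partial_v\otimes1)\kappa=\langle\ell^\vee,v\rangle\kappa\qquad\text{and}\qquad(1\otimes\partial_\xi)\kappa=\langle\xi,\ell\rangle\kappa . \]
This gives the claim on derivations.
\end{proof}

\begin{Rem}
Taking limits in place of colimits describes the ring of \emph{all} locally analytic functions. By Lemmas \ref{Lem:CompactFunctions} and \ref{Lem:Cofinal}, for reflexive $G$ over $R$ we have
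\[ \varprojlim_{G\to S}\cD(S)\xrightarrow{\ \sim\ }\varprojlim_{\Sigma\to X^\vee}\cO^\la(\Sigma). \]
For a locally profinite group with $V=0$, the left side is Bernstein's algebra of essentially compact distributions.
\end{Rem}

\subsection{Separated smooth groups}\label{Sub:Hopf}
To identify $\cD_{H/Y}$ with the full dual of $\cO_{H/Y}$, we need an approximation result of Runge type.

\begin{Lem}\label{Lem:Runge}
If $\Gamma\to\Gamma'$ is an injective inner morphism of charts, then $A'\to A$ has dense image.
\end{Lem}
\begin{proof}
An approximation on the fiber at $y$ lifts to an approximation near $y$, by (C2). These can be combined over disjoint clopen subsets, so we may assume that $R=C$. Since $A$ is of countable type, it suffices to show that any $\mu\in A^*$ killing the image of $A'$ is zero.

The function $\FF\mu$ vanishes on the image of $\Gamma'^\vee\to\Gamma^\vee$, which is an open subgroup. By Lemma \ref{Lem:SmoothAdmissible}, $\Gamma^\vee$ is an increasing union of smooth affinoids, and its component group is discrete and $p$-power torsion. If the open subgroup missed a component, there would be a non-trivial character $\Gamma^\vee\to\mu_{p^\infty}$ killing it. By reflexivity, this would be a non-zero element of $\ker(\Gamma\to\Gamma')$. So the subgroup meets every component, and $\FF\mu=0$ by the identity theorem.

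By \eqref{eq:functions}, $\mu$ now kills the image of $A''$ for \emph{every} inner morphism $\Gamma\to\Gamma''$. Take $\Gamma''$ as in Corollary \ref{Cor:Compact}, and put $Z=\ell(\Gamma)=\bigsqcup(a_i+W)$ and $Z''=\ell(\Gamma'')$. If $\Gamma''$ is small, the $a_i+W$ lie in disjoint clopen subsets of $Z''$. The image of $\cO(Z'')\to\cO(Z)$ then contains the polynomials and the idempotents of the pieces, so it is dense. Hence $A''$ has dense image in $A=A''\otimes_{\cO(Z'')}\cO(Z)$, and $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Hopf}]
The statement is v-local. By Proposition \ref{Prop:Smooth} we may assume that $H=\bigcup_{n\ge1}\Gamma_n$, with inner inclusions. Then $\cO_{H/Y}=\varprojlim\cO_{\Gamma_n}$. The transition maps are trace-class and have dense image, by Lemmas \ref{Lem:Trace} and \ref{Lem:Runge}. So $\cO_{H/Y}$ is strongly countably Fr\'echet of compact type, in the sense of \cite[Definition 3.2.8]{GHH}.

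The dual of such a limit is the colimit of the duals \cite[Lemma 3.2.10]{GHH}. Thus $(\cO_{H/Y})^*=\cD_{H/Y}$ by \S\ref{sss:Duals}, and Theorem \ref{Thm:Families} gives the two isomorphisms. We saw in its proof that $\FF_{H^\vee}$ is the transpose of $\FF_H$.

For such Fr\'echet modules, the solid tensor product commutes with the defining limits and with duals \cite[Proposition 2.4.10 and Corollary 2.4.11]{GHH}. So $\cO_{H/Y}$ and its dual satisfy the K\"unneth formula. By Theorem \ref{Thm:Families} for $H\times H$, so do $\cO^\la_{H^\vee/Y}$ and its dual. All four are therefore solid Hopf algebras. The two transforms are multiplicative and mutually dual, so they respect the Hopf structures.
\end{proof}

\section{Banach--Colmez spaces}\label{Sec:BC}

In \S\ref{Sub:Pairing} we recall the facts that we need on the Fargues--Fontaine curve and construct the duality map. In \S\ref{Sub:BCProof} we prove Theorem \ref{Thm:BC} by writing $G(\cE)$ as an extension of a smooth datum by a compact one.

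\subsection{The pairing}\label{Sub:Pairing}
We use the following results.
\begin{enumerate}
\item[(B1)] The sheaf $\BC(\cE)$ is overconvergent. We have $\BC(\cO)=\underline{\qp}$, and $H^1(\cO)$ vanishes v-locally. We have $\BC(\cO(1))=\varprojlim_p\gm$, and for a suitable trivialization of $\cO(1)|_\infty$, evaluation at $\infty$ is the logarithm of the first coordinate. See \cite[\S II.2]{FS}.
\item[(B2)] In a family of vector bundles, the locus where the geometric fiber is trivial is open, and the family is v-locally trivial over it. See \cite[Theorems 7.4.5 and 8.5.12]{KL} and \cite[Theorem II.2.19]{FS}.
\item[(B3)] Over $C$, a bundle $\cE$ with slopes in $[0,1]$ contains a trivial bundle $\cT$ with $\cE(-\infty)\subset\cT$. Indeed, by the classification of bundles, $\cE$ is attached to a $p$-divisible group over $\cO_C$, whose Tate module spans such a $\cT$ \cite[Proposition 5.1.6]{SW}.
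\end{enumerate}

Put $\cE'=\cE^*(1)$ and $V=\cE|_\infty$, so that $\cE'|_\infty=V^*$. By (B1), the logarithm of the pairing
\[ \BC(\cE)\times\BC(\cE')\to\BC(\cO(1))\to\gm \]
is induced by the pairing of $V$ with $V^*$. So we obtain a canonical morphism $G(\cE')\to G(\cE)^\vee$ over $V^*$.

\subsection{The pairing is perfect}\label{Sub:BCProof}

\begin{proof}[Proof of Theorem \ref{Thm:BC}]
We work over a strictly totally disconnected base. We choose a generator of $\zp(1)$, which identifies $\cO(1)$ with $\cO(\infty)$.

For a subbundle $V_1\subset V$, let $\cT\subset\cE$ be its preimage. By (B2) and (B3), the locus in the Grassmannian of $V$ where $\cT$ is trivial is open and meets each geometric fiber. By Lemma \ref{Lem:Open} it has local sections. So we may assume that $\cT=\Lambda\otimes_{\zp}\cO$ for a finite free $\zp$-module $\Lambda$. Put
\[ K=(\Lambda,V_1)\qquad\text{and}\qquad S=(\BC(\cE)/\Lambda,\,V/V_1). \]
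The datum $K$ is compact. By (B1), the logarithm of $S$ is a torsor under $\Lambda[1/p]/\Lambda$. As $S$ is also a $\underline{\zp}$-module, it is smooth. The exact sequence $0\to K\to G(\cE)\to S\to0$ shows that $G(\cE)\in\cP(Y)$.

Dualizing $\cE(-\infty)\subset\cT\subset\cE$ gives $\cE'(-\infty)\subset\cT^*\subset\cE'$, and the image of $\cT^*$ in $V^*$ is $V_1^\perp$. So we also have an exact sequence $0\to K'\to G(\cE')\to S'\to0$, where
\[ K'=(\Lambda^*,V_1^\perp)\qquad\text{and}\qquad S'=(\BC(\cE')/\Lambda^*,\,V_1^*). \]
The pairing of $\Lambda$ with $\Lambda^*$ lands in $\zp(1)$, which maps trivially to $\gm$. Hence $G(\cE')\to G(\cE)^\vee$ induces morphisms $S'\to K^\vee$ and $K'\to S^\vee$.

The first is a map of torsors over $V_1^*$ under $\Lambda^*[1/p]/\Lambda^*=\Hom(\Lambda,\mu_{p^\infty})$, so it is an isomorphism. By symmetry, $S\to K'^\vee$ is an isomorphism. Since $K'$ is reflexive, so is $K'\to S^\vee$. Proposition \ref{Prop:Exact} and the five lemma now give $G(\cE')\cong G(\cE)^\vee$. The Fourier isomorphism follows from Theorem \ref{Thm:Families}-(2).
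\end{proof}

\end{document}
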